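\documentclass[11pt, oneside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{prob}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\loc{{\rm loc}}

\title{A short existence proof for solitary waves\\ in one dimensional peridynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pego and Van proved that a class of one dimensional peridynamic media carries
monotone supersonic solitary waves of every sufficiently large potential energy.
We prove their theorem by direct minimization, using one scaling inequality and
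a splitting of the energy in the manner of Brezis and Lieb. The argument needs
no truncated problem, no concentration-compactness lemma, no cone of unimodal
profiles and no rearrangement inequality.
\end{abstract}

\section{Introduction}
\subsection{Overview}

In Silling's peridynamic theory \cite{S00}, material points exert forces on one
another across a finite distance $\delta$, the \textit{horizon}. The
displacement $u$ of an infinite bar then obeys
\[
  u_{tt}=\int_{-\delta}^{\delta} f(u(x+\xi,t)-u(x,t),\xi)\,d\xi ,
\]
where the force $f(\eta,\xi)=-f(-\eta,-\xi)$ in the \textit{bond} $\xi$ derives
from a \textit{micropotential}: $f=\partial_\eta W$. Solitary waves in such a
bar were observed numerically in \cite{S16}. The profile of a travelling wave
$u=q(x-ct)$ is governed by
\begin{equation}\label{eq:wave}
  c^2q''(z)=\int_0^\delta\Bigl(f(q(z+\xi)-q(z),\xi)-f(q(z)-q(z-\xi),\xi)\Bigr)\,d\xi .
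\end{equation}
Following the work of Friesecke and Wattis \cite{FW} on lattices, Pego and Van
\cite{PV} approached \eqref{eq:wave} through a constrained minimization.

\begin{prob}\label{prob}
Given $K>0$, minimize $T(q):=\frac12\int_\R q'(z)^2\,dz$ among profiles with
\[
  \cE(q):=\int_\R\int_0^\delta W(q(z+\xi)-q(z),\xi)\,d\xi\,dz=K .
\]
\end{prob}

{\bf Assumptions on micropotential.} As in \cite{PV}, let
\[
  W(\eta,\xi)=V\Bigl(\frac{\eta}{m(\xi)}\Bigr)k(\xi),\qquad V\in C^2(\R),
\]
let $I$ be one of the half lines $[0,\infty)$, $(-\infty,0]$, and suppose the
following.
\begin{enumerate}[(H1)]
\item $V(0)=V'(0)=0$ and $V''(0)>0$. On $I$, the function $V$ is convex and
superquadratic, and
$V''(s)\le V''(0)+c_1|s|^{\gamma_1}+c_2|s|^{\gamma_2}$
for some $c_1,c_2>0$ and $0<\gamma_1\le\gamma_2$.
\item $k$ is even and $m$ is odd. Each is non-decreasing on $[0,\infty)$ and has
$0$ as its only zero, and
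\[
  \int_0^\delta\frac{\xi^2k(\xi)}{m(\xi)^{\gamma_2+2}}\,d\xi<\infty .
\]
\end{enumerate}
Here \textit{superquadratic} means that $V(s)/s^2$ is a non-decreasing,
non-constant function of $|s|$ on $I\setminus\{0\}$. The speed of sound $c_0>0$
is given by
\[
  c_0^2=V''(0)\int_0^\delta\frac{\xi^2k(\xi)}{m(\xi)^2}\,d\xi .
\]
Our purpose is to give a short proof of the main theorem of \cite{PV}.

\begin{theorem}\label{thm:main}
Assume (H1) and (H2). There is a $K_1$ such that for every $K>K_1$, equation
\eqref{eq:wave} has a solution $q\in C^2(\R)$ with $\cE(q)=K$ and speed $c>c_0$.
It satisfies $q'>0$ everywhere if $I=[0,\infty)$, and $q'<0$ everywhere if
$I=(-\infty,0]$.
\end{theorem}

\begin{remark}
These hypotheses are slightly weaker than the original ones. We omit the
condition $\int_0^\delta k/m\,d\xi<\infty$ of \cite{PV}, and we do not need
$V(s)/s^2$ to increase strictly, which is the sense in which superquadraticity
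is used in \cite{FW,PV}.
\end{remark}

A change of test function also recovers the second theorem of \cite{PV}.

\begin{theorem}\label{thm:low}
For the model of \cite{S16}, in which $m(\xi)=\xi$, $k(\xi)=|\xi|$,
$V(s)=\frac12s^2-\frac16\min(s,0)^3$ and $I=(-\infty,0]$, Theorem~\ref{thm:main}
holds with $K_1=0$.
\end{theorem}

The proof in \cite{PV} first removes the bonds shorter than some $\ell>0$. It
solves the truncated problem by the concentration-compactness method of Lions
\cite{L}, which requires continuity and strict subadditivity of the minimum as
a function of $K$, and then lets $\ell\to0$ with the help of uniform estimates.

A shorter route to solitary waves was found by Herrmann and Matthies \cite{HM},
building on \cite{FV,H}; see \cite{HMM} for a recent version on lattices.
Assuming $sV''(s)\ge V'(s)$ for $s\ge0$, they maximize $\cE$ at fixed $T$ over
the cone of profiles with $q'$ even, non-negative and unimodal. They show that
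an improvement operator preserves this cone, so that maximizers solve the wave
equation, and they obtain a maximizer by a variant of concentration-compactness
in the cone. For lattices with polynomial potentials, Chong, Kevrekidis,
Biondini and Reichel \cite{CKBR} use the general Riesz rearrangement inequality
instead. These methods yield unimodal waves, which ours does not claim to do,
but they prescribe $T$ rather than $\cE$.

We work with Problem~\ref{prob} itself, and never cut a profile in space or
estimate its tails. Superquadraticity implies that no profile with $0<\cE\le K$
has a smaller ratio $T/\cE$ than the best ratio at energy $K$. Along a
minimizing sequence, both $T$ and $\cE$ split into the contribution of the weak
limit and that of the remainder. Since neither part can beat the best ratio, a
non-zero weak limit must attain it.

This use of a splitting identity is due to Brezis and Lieb \cite{BL,Lieb}, and
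we prove the case we need. From \cite{FW,PV} we keep the energy inequality
\eqref{E} as the means of excluding a zero limit, the piecewise linear and
long-wave test functions, and the replacement of $q'$ by $|q'|$. The
symmetrization below and the bound on the speed come from \cite{PV}. The
integrated equation \eqref{eq:integrated} appears in \cite{HM}, and
counterparts of the scaling inequality \eqref{eq:ratio} appear in
\cite{HM,HMM}.

\subsection{Symmetrization}

Replacing $V(s)$ by $V(-s)$ and $q$ by $-q$ preserves both \eqref{eq:wave} and
$\cE$, so we may take $I=[0,\infty)$. For non-decreasing $q$, these involve only
the values of $V$ on $I$. We may therefore replace $V(s)$ by $V(|s|)$, which is
still $C^2$ because $V'(0)=0$. From now on, for $0<\xi\le\delta$, the function
$W(\cdot,\xi)$ is even, positive away from $0$, and non-decreasing in $|\eta|$,
and
\begin{equation}\label{eq:super}
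  W(\lambda\eta,\xi)\ge\lambda^2W(\eta,\xi)\quad(\lambda\ge1),
  \qquad \eta f(\eta,\xi)\ge 2W(\eta,\xi).
\end{equation}
The second inequality follows by differentiating the first at $\lambda=1$.

\subsection{Strategy and plan of the paper}

Let $T_K$ be the infimum in the symmetrized Problem~\ref{prob}. The proof has
three steps.
\begin{enumerate}
\item If $c_0^2T_K<K$, a non-decreasing minimizer exists.
\item This inequality holds for all large $K$.
\item The minimizer is a $C^2$ solution of \eqref{eq:wave} with $c>c_0$ and
$q'>0$.
\end{enumerate}
The first two steps occupy Section~\ref{existence} and the third occupies
Section~\ref{properties}. Section~\ref{low} contains the proof of
Theorem~\ref{thm:low}, and Section~\ref{discussion} comments on the hypotheses.

\section{Existence of a minimizer}\label{existence}
\subsection{Notations}

Let $H$ be the Hilbert space of $q\in W^{1,2}_\loc(\R)$ with $q(0)=0$ and
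$\|q\|:=\|q'\|_{L^2(\R)}<\infty$. Point evaluations are bounded on $H$, so weak
convergence implies pointwise convergence. Put
\[
  \cA_K:=\{q\in H:\cE(q)=K\},\qquad T_K:=\inf_{\cA_K}T,\qquad
  Dq(z,\xi):=q(z+\xi)-q(z).
\]
Double integrals and the norm $\|Dq\|_\infty$ are taken over
$(z,\xi)\in\R\times(0,\delta)$. Note that $\cE(q)>0$ unless $q=0$.

All our estimates are expressed through
\[
  \rho_R(\xi):=\max_{|\eta|\le R}|\partial_\eta^2W(\eta,\xi)|,\qquad
  M(R):=\int_0^\delta\xi^2\rho_R(\xi)\,d\xi .
\]
By (H1) we have $|V''(s)|\le C(1+|s|^{\gamma_2})$, and hence
$\rho_R\le C(m(\delta)^{\gamma_2}+R^{\gamma_2})\,k/m^{\gamma_2+2}$. So (H2) and
dominated convergence give
\begin{equation}\label{eq:M}
  M(R)<\infty\ \text{ for all }R\ge0,\qquad \lim_{R\to0}M(R)=M(0)=c_0^2 .
\end{equation}
By Cauchy--Schwarz, $|Dq(z,\xi)|^2\le\xi\int_z^{z+\xi}(q')^2$. Consequently
\begin{equation}\label{eq:D}
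  \|Dq\|_\infty\le\sqrt\delta\,\|q\|,\qquad
  \iint\rho_R\,|Dq|^2\le M(R)\|q\|^2 .
\end{equation}

\subsection{Analysis}

\begin{lemma}\label{lem:C1}
The functional $\cE$ is $C^1$ on $H$, with
$\cE'(q)\zeta=\iint f(Dq,\xi)\,D\zeta$, and
\begin{equation}\label{eq:upper}
  \cE(q)\le M(\|Dq\|_\infty)\,T(q).
\end{equation}
\end{lemma}

\begin{proof}
On $[-R,R]$, the function $f(\cdot,\xi)$ has Lipschitz constant $\rho_R(\xi)$,
so that $|f|\le\rho_R|\eta|$ and $W\le\frac12\rho_R\eta^2$ there. With
\eqref{eq:D}, this proves \eqref{eq:upper} and shows that the stated formula
defines a bounded linear functional $\cE'(q)$. In the same way, whenever
$R\ge\sqrt\delta\,(\|q\|+\|p\|)$,
\[
  |\cE(q+p)-\cE(q)-\cE'(q)p|\le\tfrac12M(R)\|p\|^2,\qquad
  \|\cE'(q+p)-\cE'(q)\|\le M(R)\|p\| .\qedhere
\]
\end{proof}

\begin{lemma}[scaling]\label{lem:scaling}
If $p\in H$ and $0<\cE(p)\le K$, then some positive multiple $\lambda p$ lies in
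$\cA_K$ and satisfies $T(\lambda p)\le K\,T(p)/\cE(p)$. In particular,
\begin{equation}\label{eq:ratio}
  T_K\,\cE(p)\le K\,T(p)\qquad\text{whenever }\cE(p)\le K .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:super}, $\cE(\lambda p)\ge\lambda^2\cE(p)$ for $\lambda\ge1$. By
continuity, $\cE(\lambda p)=K$ for some $\lambda\ge1$, and then
$\lambda^2\le K/\cE(p)$.
\end{proof}

Applied to a small $p\ne0$, the lemma also shows that $\cA_K$ is not empty.

\begin{lemma}[splitting]\label{lem:split}
If $q\in H$ and $r_n\rightharpoonup0$ weakly in $H$, then
\[
  T(q+r_n)=T(q)+T(r_n)+o(1),\qquad \cE(q+r_n)=\cE(q)+\cE(r_n)+o(1).
\]
\end{lemma}

\begin{proof}
The first identity holds because $\int q'r_n'\to0$. For the second, write
$a=Dq$ and $b_n=Dr_n$. Then $b_n\to0$ pointwise, and $|a|+|b_n|\le R$ for some
fixed $R$ because $\|r_n\|$ is bounded. For any $N>0$,
\begin{align*}
  |W(a+b_n,\xi)-W(a,\xi)-W(b_n,\xi)|
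  &=\Bigl|\int_0^a\!\!\int_0^{b_n}\partial_\eta^2W(s+t,\xi)\,dt\,ds\Bigr|
   \le\rho_R|a||b_n|\\
  &\le\rho_R|a|\min(|b_n|,N|a|)+\rho_R\,b_n^2/N .
\end{align*}
In the last line, the first term tends to $0$ pointwise and is dominated by
$N\rho_Ra^2$, which is integrable by \eqref{eq:D}. The second has integral at
most $M(R)\|r_n\|^2/N$. Integrate, and let $n\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{proposition}\label{prop:min}
Let $K>0$ satisfy the energy inequality
\begin{equation}\label{E}\tag{E}
  c_0^2\,T_K<K .
\end{equation}
Then $T$ attains its infimum over $\cA_K$ at a non-decreasing function.
\end{proposition}

\begin{proof}
Let $\{q_n\}\subseteq\cA_K$ be a minimizing sequence. Replacing $q_n$ by
$\int_0^z|q_n'|$ preserves $T$ and does not decrease $\cE$, and multiplying by a
factor in $(0,1]$ then restores the constraint. So we may assume that each $q_n$
is non-decreasing.

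By \eqref{E} and \eqref{eq:M}, there is an $\eps>0$ such that
$M(\eps)T(q_n)<K=\cE(q_n)$ for all large $n$. Then \eqref{eq:upper} forces
$Dq_n(z_n,\xi_n)>\eps$ at some point $(z_n,\xi_n)$. After replacing $q_n$ by
$q_n(z_n+\cdot)-q_n(z_n)$, we have $q_n(\delta)>\eps$. A subsequence converges
weakly, hence pointwise, to a non-decreasing $q\in H$ with $q(\delta)\ge\eps$.
In particular $\cE(q)>0$.

By Lemma~\ref{lem:split}, the remainders $r_n=q_n-q$ satisfy
\[
  T(r_n)\to T_K-T(q),\qquad 0\le\cE(r_n)\to K-\cE(q)<K .
\]
Thus $\cE(q)\le K$, and \eqref{eq:ratio} applies to $r_n$ for large $n$. In the
limit it gives
\[
  T_K\,(K-\cE(q))\le K\,(T_K-T(q)),\qquad\text{that is,}\qquad
  K\,T(q)/\cE(q)\le T_K .
\]
Lemma~\ref{lem:scaling} now provides $\lambda>0$ with $\lambda q\in\cA_K$ and
$T(\lambda q)\le T_K$.
\end{proof}

\begin{lemma}\label{lem:energy}
If $p\in H$ and $\cE(p)>c_0^2\,T(p)$, then \eqref{E} holds for every
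$K\ge\cE(p)$. Moreover, such a $p$ exists.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:ratio}. For the second,
superquadraticity gives $V(s)\ge\frac12V''(0)s^2$, with strict inequality for
all large $s$. Since $\xi/m(\xi)\ge\delta/(2m(\delta))$ on $[\delta/2,\delta]$,
we can fix $\Lambda$ so large that
\begin{equation}\label{eq:B}
  B:=\int_0^\delta W(\Lambda\xi,\xi)\,d\xi>\tfrac12c_0^2\Lambda^2 .
\end{equation}
Let $p'=\Lambda$ on $[0,L]$ and $p'=0$ elsewhere. Then $Dp=\Lambda\xi$ for
$0\le z\le L-\delta$, so for large $L$,
\[
  \cE(p)\ge(L-\delta)B>\tfrac12c_0^2\Lambda^2L=c_0^2\,T(p).\qedhere
\]
\end{proof}

\section{Properties of minimizers}\label{properties}

In this section $K$ satisfies \eqref{E}, and $q\in\cA_K$ is a non-decreasing
minimizer. Define
\[
  G(z,\xi):=\int_{z-\xi}^z f(Dq(y,\xi),\xi)\,dy\ \ge0 .
\]
Then $G$ is $C^1$ in $z$, and $\partial_zG$ is the integrand in \eqref{eq:wave}.

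\subsection{Euler--Lagrange equation}

\begin{proposition}\label{prop:EL}
There is a $c>c_0$ such that, for almost every $z$,
\begin{equation}\label{eq:integrated}
  c^2q'(z)=\int_0^\delta G(z,\xi)\,d\xi .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:super}, $\cE'(q)q\ge2K>0$. The Lagrange multiplier rule therefore
gives $T'(q)=\mu\,\cE'(q)$ for some $\mu\in\R$. Testing with $q$, we find
$0<\mu\le T_K/K<c_0^{-2}$. Set $c=\mu^{-1/2}$. Next, test with the $\zeta\in H$
whose derivative is the indicator function of a bounded interval $S$. By
Tonelli's theorem,
$c^2\int_Sq'\,dz=\int_S\int_0^\delta G\,d\xi\,dz$, and $S$ is arbitrary.
\end{proof}

\subsection{Regularity and strict monotonicity}

To differentiate \eqref{eq:integrated} we need a bound on the increments of
$q'$. The long bonds contribute a Lipschitz function, and the contribution of
the short bonds can be absorbed into the left side.

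\begin{proposition}\label{prop:reg}
The minimizer $q$ belongs to $C^2(\R)$, and \eqref{eq:integrated} and
\eqref{eq:wave} hold for every $z$.
\end{proposition}

\begin{proof}
Let $R=\|Dq\|_\infty$ and $\rho=\rho_R$. Since $0\le Dq\le R$,
\begin{equation}\label{eq:Gz}
  |\partial_zG(z,\xi)|\le\rho(\xi)\,|Dq(z,\xi)-Dq(z-\xi,\xi)|\le R\rho(\xi).
\end{equation}
By \eqref{eq:M}, we can fix $\ell\in(0,\delta)$ with
$\int_0^\ell\xi^2\rho\,d\xi\le c^2/2$. Put
\[
  J(x):=\frac1{c^2}\int_0^\ell(\xi-|x|)_+\,\rho(\xi)\,d\xi,\qquad
  A:=\frac R{c^2}\int_\ell^\delta\rho(\xi)\,d\xi ,
\]
so that $J\ge0$, $\int_\R J\le\frac12$ and $A<\infty$.

{\bf Step 1.} Fix $h>0$, and let $w:=|q'(\cdot+h)-q'|\in L^2(\R)$. Then
\[
  |G(z+h,\xi)-G(z,\xi)|
  \le\rho(\xi)\int_{z-\xi}^z\int_y^{y+\xi}w(x)\,dx\,dy
  =\rho(\xi)\int_\R(\xi-|z-x|)_+\,w(x)\,dx .
\]
In \eqref{eq:integrated}, use this bound for $\xi<\ell$ and \eqref{eq:Gz} for
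$\xi\ge\ell$. The result is $w\le J*w+Ah$ almost everywhere. Let
$v:=(w-2Ah)_+\in L^2(\R)$. From $w\le v+2Ah$ we get $J*w\le J*v+Ah$, and hence
$0\le v\le J*v$. Young's inequality gives $\|v\|_{L^2}\le\frac12\|v\|_{L^2}$, so
$v=0$. Thus, for each $h>0$,
\[
  |q'(x+h)-q'(x)|\le2Ah\qquad\text{for almost every }x .
\]

{\bf Step 2.} Taking $h=\xi$ and returning to \eqref{eq:Gz}, we obtain for all
$z$
\[
  |\partial_zG(z,\xi)|\le\rho(\xi)\int_{z-\xi}^z|q'(x+\xi)-q'(x)|\,dx
  \le2A\,\xi^2\rho(\xi).
\]
This bound is integrable on $(0,\delta)$. Hence the right side of
\eqref{eq:integrated}, which is finite almost everywhere, is a $C^1$ function
on $\R$ and may be differentiated under the integral sign. It follows that
$q\in C^2(\R)$, that \eqref{eq:integrated} holds everywhere, and that its
derivative is \eqref{eq:wave}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_1=\cE(p)$ with $p$ from Lemma~\ref{lem:energy}. For $K>K_1$,
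Propositions~\ref{prop:min}, \ref{prop:EL} and \ref{prop:reg} give a
non-decreasing solution $q\in C^2(\R)$ of \eqref{eq:wave} with $\cE(q)=K$ and
$c>c_0$.

Suppose $q'(z)=0$. By \eqref{eq:integrated}, $G(z,\xi)=0$ for some
$\xi\in(0,\delta)$. Since $f(\eta,\xi)>0$ for $\eta>0$, this makes $q$ constant
on $[z-\xi,z+\xi]$. So the zero set of $q'$ is open as well as closed. As
$q\ne0$, it is empty.
\end{proof}

\section{Low energy}\label{low}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The size of $K$ entered only through \eqref{E}. By Lemma~\ref{lem:energy}, it
suffices to find $p$ with $\cE(p)>c_0^2\,T(p)$ and $\cE(p)$ arbitrarily small.
Here $c_0^2=\int_0^\delta\xi\,d\xi$, and the symmetrized micropotential is
$\xi(\frac12s^2+\frac16|s|^3)$ with $s=\eta/\xi$.

Fix a non-zero $P\in H$ with $0\le P'\in C_c^\infty(\R)$, and let
$p_\beta(z)=P(\beta z)$. As $\beta\to0^+$, Taylor's theorem gives
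\[
  \frac{p_\beta(z+\xi/2)-p_\beta(z-\xi/2)}{\xi}=\beta P'(\beta z)+O(\beta^3)
\]
uniformly in $z$ and $\xi\in(0,\delta)$. All terms vanish for $z$ outside an
interval of length $O(1/\beta)$. Therefore
\[
  \cE(p_\beta)=c_0^2\,T(p_\beta)+\frac{c_0^2\beta^2}{6}\int_\R(P')^3+O(\beta^3),
  \qquad T(p_\beta)=\beta\,T(P),
\]
and $p_\beta$ has the required properties when $\beta$ is small.
\end{proof}

\section{Discussion}\label{discussion}

The truncation in \cite{PV} was introduced because the quotients $Dq/m(\xi)$
need not stay bounded as $\xi\to0$. We avoid it by bounding only the
differences $Dq$ and placing the singularity in the weight $\rho_R$, whose
second moment is finite.

For the same reason, the scaling form of $W$ plays a minor role, and convexity
served only to bound $V''$ from below. The proof of Theorem~\ref{thm:main}
applies unchanged, with $c_0^2:=M(0)$, to any micropotential that is measurable
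in $\xi$, even and $C^2$ in $\eta$, zero at $\eta=0$ and positive elsewhere,
provided that \eqref{eq:super} holds, $M(R)$ is finite for all $R$, and
\eqref{eq:B} holds for one $\Lambda>0$.

\begin{thebibliography}{99}

\bibitem{BL} H.~Brezis and E.~Lieb.
A relation between pointwise convergence of functions and convergence of
functionals. {\it Proc. Amer. Math. Soc.} 88:486--490, 1983.

\bibitem{CKBR} C.~Chong, P.~G. Kevrekidis, G.~Biondini and W.~Reichel.
Traveling and dispersive shock waves in a two-dimensional
Fermi-Pasta-Ulam-Tsingou lattice. arXiv:2606.30353, 2026.

\bibitem{FV} A.-M. Filip and S.~Venakides.
Existence and modulation of traveling waves in particle chains.
{\it Comm. Pure Appl. Math.} 52:693--735, 1999.

\bibitem{FW} G.~Friesecke and J.~A.~D. Wattis.
Existence theorem for solitary waves on lattices.
{\it Comm. Math. Phys.} 161:391--418, 1994.

\bibitem{H} M.~Herrmann.
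Unimodal wavetrains and solitons in convex Fermi-Pasta-Ulam chains.
{\it Proc. Roy. Soc. Edinburgh Sect. A} 140:753--785, 2010.

\bibitem{HM} M.~Herrmann and K.~Matthies.
Solitary waves in atomic chains and peridynamical media.
{\it Math. Eng.} 1:281--308, 2019. arXiv:1810.01476.

\bibitem{HMM} M.~Herrmann, K.~Matthies and J.-P. Meyer.
Existence of traveling waves in infinite range FPUT lattices.
arXiv:2601.23091, 2026.

\bibitem{Lieb} E.~H. Lieb.
Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities.
{\it Ann. of Math.} 118:349--374, 1983.

\bibitem{L} P.-L. Lions.
The concentration-compactness principle in the calculus of variations. The
locally compact case, part 1.
{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1:109--145, 1984.

\bibitem{PV} R.~L. Pego and T.-S. Van.
Existence of solitary waves in one dimensional peridynamics.
{\it J. Elasticity} 136:207--236, 2019. arXiv:1802.00516.

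\bibitem{S00} S.~A. Silling.
Reformulation of elasticity theory for discontinuities and long-range forces.
{\it J. Mech. Phys. Solids} 48:175--209, 2000.

\bibitem{S16} S.~A. Silling.
Solitary waves in a peridynamic elastic solid.
{\it J. Mech. Phys. Solids} 96:121--132, 2016.

\end{thebibliography}
\end{document}
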